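# A sum-of-squares formula for branching Schubert calculus, and functoriality of the Belkale–Kumar product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ressayre and Richmond proved that an embedding of flag varieties defined by one cocharacter induces a homomorphism of Belkale–Kumar rings. We extend their theorem to all equivariant morphisms of flag varieties, and we compute the structure constants. Every coefficient of the ordinary pullback, Levi-movable or not, is an explicit finite sum of squares with positive weights. For the Ressayre–Richmond homomorphism the sum collapses to one squared norm, and for complete flag varieties to a product over roots.

## 1. Introduction

Let $\iota:\tilde G\to G$ be a homomorphism of connected complex reductive groups. Let $\tilde P$ and $P$ be parabolic subgroups with $\iota(\tilde P)\subset P$. We call the induced map $\phi:\tilde G/\tilde P\to G/P$ an *equivariant morphism*. In the Schubert bases, write
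$$\phi^*\sigma_w=\sum_v d_w^v\,\tilde\sigma_v .$$
For a diagonal embedding, the $d_w^v$ are the structure constants of the cup product.

Ressayre and Richmond [RR, Theorem 1.1] assume that $\iota$ is an inclusion and that one cocharacter $\lambda$ of $\tilde G$ defines both $\tilde P$ and $P$. They prove that keeping only the Levi-movable coefficients gives a ring homomorphism $\phi^\odot_\lambda$ for the Belkale–Kumar products $\odot_0$ of [BK]. Their hypothesis excludes, for instance, the Veronese maps $\mathbb P^1\to\mathbb P^n$ with $n\ge2$. Their theorem does not evaluate the coefficients that are kept.

### Previous results

*Functoriality.* Ressayre [Re] obtained $\odot_0$ from a filtration of the de Rham complex by invariant distributions, and reproved the theorem of [RR] in that way. Pechenik and Searles [PeS] constructed further deformations of the cup product from Borel-stable filtrations.

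*Values for the diagonal embedding.* Belkale and Kumar [BK, Theorem 43 and Corollary 44] described $\odot_0$ by Lie algebra cohomology and gave a product formula for $G/B$; see also [EG]. Knutson and Purbhoo [KP] gave a puzzle rule in type A. Francone and Ressayre [FR] proved that every nonzero coefficient of $\odot_0$ on $G/B$ equals $1$.

*Values for general pairs.* Levi-movable coefficients factor into smaller ones [Ri]. Purbhoo [Pu] characterized the nonvanishing of $d_w^v$ by a generic rank condition. Tsanov [Ts] gave a Lie algebra cohomology criterion for the related Borel–Weil–Bott pullbacks. The $d_w^v$ can be computed by divided differences [BGG], but as alternating sums.

### What is new

- **Theorem 1** writes every $d_w^v$, for every equivariant morphism, as a sum of explicit nonnegative terms.
- **Theorem 2** extends the theorem of [RR] to all equivariant morphisms and all compatible filtrations of the cotangent spaces, invariant or not. The construction respects composition.
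- **Theorem 3** evaluates all coefficients of $\phi^\odot_\lambda$, for every pair of groups and every $\lambda$.
- **Corollary 4** computes cup product coefficients in all types with polynomially many arithmetic operations, when their defect from Levi-movability is bounded. Defect zero is the case treated in [BK, FR].

To my knowledge these statements are new in this generality. Theorem 1 is not a counting rule: its terms need not be integers, and the quantities being squared are signed sums.

The method owes much to Kostant. The series (7) below has the same shape as the series defining his harmonic forms [Ko2], whose normalization was computed in [KK] (see also [Lu]). Koch [Koc] used those forms to express products of Schubert classes, and the diagonal case of Theorem 1 can be viewed as a positive version of that approach. Here the forms are constructed by averaging Schubert currents, as in integral geometry, which makes them positive. The Casimir operator then computes both the forms and their integrals.

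## 2. Notation and results

Choose maximal compact subgroups with $\iota(\tilde K)\subset K$. Choose Borel subgroups $\tilde B\subset\tilde P$ and $B\subset P$ with $\iota(\tilde B)\subset B$. Let $T$ be the complexification of the torus $K\cap B$, and let $L\supset T$ be the Levi subgroup of $P$. Objects attached to $\tilde G$ carry a tilde. We have $\iota(\tilde T)\subset T$.

Let $x\mapsto x^*$ be the antilinear map of $\mathfrak g$ equal to $-1$ on $\mathfrak k$. Fix an invariant symmetric form $(\,,)$ that is negative definite on $\mathfrak k$. The forms on $\mathfrak g$ and $\tilde{\mathfrak g}$ need not be related. Then $\langle x,y\rangle=(x,y^*)$ is a Hermitian inner product. For each positive root $\alpha$, choose a unit root vector $e_\alpha$ and put $f_\alpha=e_\alpha^*$.

Identify $\mathfrak g/\mathfrak b$ with $\mathfrak n^-=\bigoplus\mathbb Cf_\alpha$, and put
$$E=\bigoplus_kE^k,\qquad E^k=\Lambda^k(\mathfrak g/\mathfrak b).$$
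The monomials in the $f_\alpha$ form an orthonormal basis of this $B$-module. The element $e_\alpha$ acts as the derivation sending $f_\gamma$ to $[e_\alpha,f_\gamma]$ if $\gamma-\alpha$ is a positive root, and to $0$ otherwise.

Since $\iota$ commutes with $*$, it maps $\tilde{\mathfrak n}^-$ into $\mathfrak n^-$. We also write $\iota:\tilde E\to E$ for the induced $\tilde B$-equivariant algebra homomorphism.

Let $\rho$ be the half sum of the positive roots. For $w$ in the Weyl group $W$, put $\Phi(w)=\{\alpha>0:w\alpha<0\}$ and
$$\chi_w=\sum_{\alpha\in\Phi(w)}\alpha=\rho-w^{-1}\rho,\qquad
\xi_w=\bigwedge_{\alpha\in\Phi(w)}f_\alpha,\qquad
p(w)=\prod_{\alpha\in\Phi(w^{-1})}(\rho,\alpha).$$
The unit vector $\xi_w$ has weight $-\chi_w$. For a minimal coset representative $w\in W^P$, the class $\sigma_w\in H^{2\ell(w)}(G/P,\mathbb Z)$ is that of $\overline{B^-wP/P}$.

For a weight $\mu$, put
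$$q(\mu)=\tfrac12\big(|\rho|^2-|\rho+\mu|^2\big),\qquad
r(\mu)=\begin{cases}1/q(\mu)&\text{if }q(\mu)>0,\\0&\text{otherwise.}\end{cases}$$
For a possibly empty sequence $\mathbf a=(\alpha_1,\dots,\alpha_m)$ of positive roots, put
$$R^\pm_w(\mathbf a)=\prod_{j=1}^m r\big(-\chi_w\pm(\alpha_1+\dots+\alpha_j)\big)\ \ge 0 .$$

**Theorem 1.** *For every equivariant morphism, and all $w\in W^P$ and $v\in\tilde W^{\tilde P}$,*
$$d_w^v=\frac{p(w)}{\tilde p(v)}\sum_{\mathbf a,\mathbf b}R^-_w(\mathbf a)\,\tilde R^+_v(\mathbf b)\,
\Big|\big\langle e_{\alpha_1}\cdots e_{\alpha_m}\,\iota(\tilde e_{\beta_l}\cdots\tilde e_{\beta_1}\tilde\xi_v),\ \xi_w\big\rangle\Big|^2. \tag{1}$$
*Here $\mathbf a=(\alpha_1,\dots,\alpha_m)$ and $\mathbf b=(\beta_1,\dots,\beta_l)$ run over all finite sequences of positive roots of $G$ and $\tilde G$ respectively.*

The operators raise weights, so only finitely many terms are nonzero. Every partial sum is a lower bound for $d_w^v$.

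### Functoriality

A *filtration* $F$ of $(\mathfrak g/\mathfrak p)^*$ is obtained by assigning real degrees to the vectors of some basis. The subspace $F^a$ is spanned by the basis vectors of degree at least $a$. We extend $F$ to the exterior algebra by adding degrees.

For $w\in W^P$, let $D_w\subset\Lambda(\mathfrak g/\mathfrak p)^*\subset E^*$ be the $B$-module generated by $\xi_w^\vee=\langle\,\cdot\,,\xi_w\rangle$. Define
$$\deg_Fw=\max\{a:D_w\subset F^a\}.$$
Let $\sigma_u\odot_F\sigma_x$ be the part of the cup product $\sigma_u\sigma_x$ supported on the $\sigma_w$ with $\deg_Fw=\deg_Fu+\deg_Fx$.

Call $\phi$ *filtered* for $(F,\tilde F)$ if its cotangent map at the base point sends each $F^a$ into $\tilde F^a$. In that case, put
$$\phi^\odot\sigma_w=\sum_vc_w^v\,\tilde\sigma_v,\qquad
c_w^v=\begin{cases}d_w^v&\text{if }\deg_{\tilde F}v=\deg_Fw,\\0&\text{otherwise.}\end{cases}$$

For a real cocharacter $\lambda$ of $T$, let $F_\lambda$ be the filtration giving degree $\alpha(\lambda)$ to the coordinate dual to $f_\alpha$. We say that $\lambda$ *defines* $P$ if it is dominant and the roots vanishing on it are exactly those of $L$.

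**Theorem 2.** *Let $\phi$ be any equivariant morphism.*

*(a) For every $F$, the product $\odot_F$ makes $H^*(G/P,\mathbb Z)$ a commutative associative graded ring.*

*(b) If $\phi$ is filtered, then $d_w^v\neq0$ implies $\deg_{\tilde F}v\ge\deg_Fw$, and $\phi^\odot$ is a graded ring homomorphism for $\odot_F$ and $\odot_{\tilde F}$. Composable filtered morphisms satisfy $(\phi\circ\psi)^\odot=\psi^\odot\circ\phi^\odot$.*

*(c) For every real cocharacter $\tilde\lambda$ of $\tilde T$, dominant or not, $\phi$ is filtered for $(F_{\iota\tilde\lambda},\tilde F_{\tilde\lambda})$.*

*(d) Suppose that $\lambda$ and $\tilde\lambda$ define $P$ and $\tilde P$. Then $F_\lambda$ and $\tilde F_{\tilde\lambda}$ give the Belkale–Kumar products, and $\phi$ is filtered if and only if*
$$\beta(\tilde\lambda)\ge\alpha(\lambda)\quad\text{whenever $\beta$ is simple and }\langle\iota\tilde f_\beta,f_\alpha\rangle\ne0. \tag{2}$$
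*Such a pair $(\lambda,\tilde\lambda)$ exists for every $\phi$.*

The theorem of [RR] is the case $\lambda=\iota\tilde\lambda$ of (b) and (d), with $\tilde K$ chosen to contain $\tilde\lambda(S^1)$. To compare conventions, our $\sigma_w$ is their $[\Lambda_{w^\vee}]$. The character they attach to this class is conjugate to $\chi_w$ under the Weyl group of $L$, so it has the same value on $\lambda$.

In (d) one should take $\tilde\lambda$ as small as (2) allows, since $\phi^\odot$ vanishes in positive degrees for large $\tilde\lambda$. For example, for a highest weight orbit $\tilde G/\tilde P\subset\mathbb P(V)$, take both cocharacters equal to $1$ on the simple roots outside the Levi subgroups. Then (2) holds and $\phi^\odot=\phi^*$ on $H^2$.

### The Belkale–Kumar coefficients

In the setting of (d), assume (2). Let $\mathfrak u^-$ be the span of the $f_\alpha$ with $\alpha(\lambda)>0$. Define $\iota_0:\tilde{\mathfrak u}^-\to\mathfrak u^-$ by
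$$\iota_0\tilde f_\beta=\sum_{\alpha(\lambda)=\beta(\tilde\lambda)}\langle\iota\tilde f_\beta,f_\alpha\rangle f_\alpha ,$$
and extend it to exterior powers. In the setting of [RR], $\iota_0=\iota$.

Let $M_w\subset\Lambda\mathfrak u^-$ be the $L$-module generated by $\xi_w$, and let $\mathrm{pr}_w$ be the orthogonal projection onto it.

**Theorem 3.** *The coefficients of $\phi^\odot$ are*
$$c_w^v=\frac{p(w)}{\tilde p(v)}\,\big\|\mathrm{pr}_w(\iota_0\tilde\xi_v)\big\|^2. \tag{3}$$
*Suppose moreover that $\lambda=\iota\tilde\lambda$ and $P=B$. Then $c_w^v=0$ unless restriction to $\tilde T$, written $\alpha\mapsto\bar\alpha$, is a bijection $\Phi(w)\to\tilde\Phi(v)$. In that case*
$$c_w^v=\frac{p(w)}{\tilde p(v)}\prod_{\alpha\in\Phi(w)}\big|\langle\iota\tilde f_{\bar\alpha},f_\alpha\rangle\big|^2. \tag{4}$$

The minimal list of inequalities for the branching cone in [RR, Theorem 5.1] is indexed by the condition $c_w^v=1$. By (3), this condition is the single identity $p(w)\|\mathrm{pr}_w\iota\tilde\xi_v\|^2=\tilde p(v)$, which involves no cohomology.

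## 3. Invariant forms and the Casimir operator

We use the following standard fact [Ko1, §5]. It holds because the character of $E$ is $e^{-\rho}$ times that of the irreducible $\mathfrak g$-module of highest weight $\rho$.

**(K1)** Every weight $\mu$ of $E$ satisfies $q(\mu)\ge0$. Equality holds exactly for $\mu=-\chi_x$ with $x\in W$, and that weight space is $\mathbb C\xi_x$.

If $\alpha>0$ and $x\alpha>0$, then $|x^{-1}\rho+\alpha|>|\rho|$. This gives a second fact.

**(K2)** If $\alpha>0$ and $x\alpha>0$, then $-\chi_x+\alpha$ is not a weight of $E$. In particular $e_\alpha\xi_x=0$.

Let $X=G/B$, with base point $o$. Put $X_w=\overline{BwB/B}$ and $X^w=\overline{B^-wB/B}$. Then $\int_{X_x}\sigma_w=\delta_{xw}$ when $\ell(x)=\ell(w)$.

Let $z_\alpha$ be the coordinates on $T_oX=\mathfrak g/\mathfrak b$ dual to the $f_\alpha$. For a smooth $(k,k)$-form $\omega$, define a sesquilinear form $H_\omega$ on $E^k$, linear in the first variable, by
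$$\omega_o=\frac{i^{k^2}}{(2\pi)^k}\sum_{I,J}H_\omega(f_I,f_J)\,dz_I\wedge d\bar z_J .$$
Here $I$ and $J$ are $k$-element sets of positive roots. We abbreviate $H(\xi,\xi)$ to $H(\xi)$.

The map $\omega\mapsto H_\omega$ identifies the real $K$-invariant $(k,k)$-forms with the space $\mathcal A^k$ of Hermitian forms on $E^k$ for which distinct weight spaces are orthogonal. Define $\Delta:\mathcal A^k\to\mathcal A^k$ by
$$(\Delta H)(\xi)=q(\mu)H(\xi)-\sum_{\alpha>0}H(e_\alpha\xi)\qquad(\xi\text{ of weight }\mu).$$

The group $G$ acts on forms and currents by push-forward, preserving bidegree. Write the derived action of $y\in\mathfrak g$ as $y'+y''$, where $y'$ is complex linear in $y$ and $y''$ is antilinear in $y$. These are two commuting representations of $\mathfrak g$.

Let $(h_j)$ be a basis of $\mathfrak t$ orthonormal for $(\,,)$, and let $h_\rho\in\mathfrak t$ correspond to $\rho$. The Casimir element is
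$$C=\sum_jh_j^2-2h_\rho+2\sum_{\alpha>0}e_\alpha f_\alpha\ \in\ \mathfrak b\,U(\mathfrak g)\ \cap\ U(\mathfrak g)\,\mathfrak b^- . \tag{5}$$
Its image $C'$ in the representation $y\mapsto y'$ commutes with $G$.

**Lemma 3.1.** *For $\omega\in\mathcal A^k$ we have $C'\omega=-2\Delta\omega$. Moreover $\int_{X_x}\Delta\omega=0$ whenever $\ell(x)=k$.*

*Proof.* The group $B$ fixes $o$. So for $y\in\mathfrak b$ and any smooth $(k,k)$-form $\nu$,
$$H_{y'\nu}(\xi,\eta)=-H_\nu(y\xi,\eta),\qquad H_{y''\nu}(\xi,\eta)=-H_\nu(\xi,y\eta).$$

Since $\omega$ is $K$-invariant, $y'\omega=(y^*)''\omega$ for $y\in\mathfrak k$. Both sides are complex linear in $y$, so this holds for all $y\in\mathfrak g$. In particular $f_\alpha'\omega=e_\alpha''\omega$, and hence
$$H_{e_\alpha'f_\alpha'\omega}(\xi,\eta)=H_\omega(e_\alpha\xi,e_\alpha\eta).$$
For $\xi$ and $\eta$ of weight $\mu$, formula (5) now gives
$$H_{C'\omega}(\xi,\eta)=\big(|\mu|^2+2(\rho,\mu)\big)H_\omega(\xi,\eta)+2\sum_{\alpha>0}H_\omega(e_\alpha\xi,e_\alpha\eta).$$
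The first coefficient is $-2q(\mu)$, and $C'\omega$ is $K$-invariant. This proves the first claim.

Since $X_x$ is $B$-stable, $\int_{X_x}y'\nu=0$ for all $y\in\mathfrak b$ and all smooth $\nu$. The second claim follows because $C\in\mathfrak b\,U(\mathfrak g)$. ∎

## 4. Averaged Schubert currents

Let $\ell(w)=k$, and let $[X^w]$ be the current of integration on $X^w$. Haar measures have total mass one. Put
$$\Omega_w=\int_Kg_*[X^w]\,dg .$$
This current is closed and represents $\sigma_w$. It is $K$-invariant and $K$ is transitive on $X$, so it is a smooth form. Write $H_w=H_{\Omega_w}\in\mathcal A^k$.

**Lemma 4.1.** *The form $H_w$ is positive semidefinite, and $H_w(\xi_x)=0$ for all $x\neq w$ of length $k$. For $\xi\in E^k$ of weight $\mu$,*
$$q(\mu)H_w(\xi)=\sum_{\alpha>0}H_w(e_\alpha\xi). \tag{6}$$

*Proof.* Let $N=\dim X$. For every smooth $(N-k,0)$-form $\gamma$, each current $g_*[X^w]$ is nonnegative on $i^{(N-k)^2}\gamma\wedge\bar\gamma$. The same is therefore true of $\Omega_w$. Localizing $\gamma$ near $o$ and using $\Lambda^{N-k}T_o^*X\cong E^k$, we get $H_w\ge0$.

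Represent $x$ by $\dot x\in K$. The variety $\dot x^{-1}X_x$ is smooth at $o$, and its tangent space there is spanned by the $f_\alpha$ with $\alpha\in\Phi(x)$. On its smooth locus, $\Omega_w$ restricts to a continuous nonnegative density. If $x\ne w$, the integral of this density is zero. The density then vanishes at $o$, which means $H_w(\xi_x)=0$.

Finally, $[X^w]$ is $B^-$-invariant and $C\in U(\mathfrak g)\mathfrak b^-$, so $C'[X^w]=0$. Since $C'$ commutes with $K$, we get $C'\Omega_w=0$. Lemma 3.1 gives (6). ∎

**Proposition 4.2.** *For all $\xi\in E^k$,*
$$H_w(\xi)=p(w)\sum_{\mathbf a}R_w^-(\mathbf a)\,\big|\langle e_{\alpha_1}\cdots e_{\alpha_m}\xi,\xi_w\rangle\big|^2. \tag{7}$$

*Proof.* Let $S(\xi)$ denote the sum in (7), and put $a_w=H_w(\xi_w)$.

*Step 1: $H_w=a_wS$.* The term indexed by $\mathbf a$ depends only on the component of $\xi$ of weight $-\chi_w-\sum\alpha_j$. Hence $S\in\mathcal A^k$.

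Let $\xi$ have weight $\mu$. In each nonempty sequence that contributes to $S(\xi)$, the last factor of $R_w^-(\mathbf a)$ is $r(\mu)$. Removing the last root gives
$$S(\xi)=|\langle\xi,\xi_w\rangle|^2+r(\mu)\sum_{\alpha>0}S(e_\alpha\xi).$$
Thus $S(\xi_x)=\delta_{xw}$, and $S$ satisfies (6) whenever $q(\mu)>0$. By (K1), Lemma 4.1 and descending induction on $\mu$, we obtain $H_w=a_wS$.

In particular, $H_w$ vanishes on the weight $\mu$ unless $-\chi_w-\mu$ is a possibly empty sum of positive roots.

*Step 2: $a_w=p(w)$.* We use induction on $k$; for $k=0$ both numbers equal $1$. Write $w=us_\alpha$ with $\alpha$ simple and $\ell(u)=k-1$. Let $P_\alpha$ be the minimal parabolic subgroup attached to $\alpha$, let $\pi:X\to G/P_\alpha$ be the projection, and put $K_\alpha=K\cap P_\alpha$.

We have $X^u=\pi^{-1}(\pi(X^u))$, and $\pi$ maps $X^w$ birationally onto $\pi(X^u)$. Hence $[X^u]=\pi^*\pi_*[X^w]$. Averaging gives $\Omega_u=\pi^*\pi_*\Omega_w$.

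Identify $\Lambda^{k-1}(\mathfrak g/\mathfrak p_\alpha)$ with the span of the monomials not containing $f_\alpha$. It is a unitary $K_\alpha$-module containing $\xi_u$.

The fibre $P_\alpha/B$ is a projective line. Its Fubini–Study form of integral one has $H(f_\alpha)=(\alpha,\alpha)/2$, because the standard $\mathfrak{sl}_2$ generator is $\sqrt{2/(\alpha,\alpha)}\,f_\alpha$. Integration along the fibre therefore gives
$$a_u=\frac{2}{(\alpha,\alpha)}\int_{K_\alpha}H_w(f_\alpha\wedge g^{-1}\xi_u)\,dg. \tag{8}$$

By (K2), $\xi_u$ is a highest weight vector. It generates an irreducible $K_\alpha$-module of dimension
$$n+1=\frac{2(\rho,u\alpha)}{(\alpha,\alpha)}.$$
Choose an orthonormal basis $\eta_0,\dots,\eta_n$ of this module, with $\eta_j$ of weight $-\chi_u-j\alpha$.

Since $\chi_w=\chi_u+(n+1)\alpha$, the unit vector $f_\alpha\wedge\eta_j$ has weight $-\chi_w+(n-j)\alpha$. For $j<n$, the form $H_w$ vanishes on it by Step 1. For $j=n$, it is a multiple of $\xi_w$ by (K1).

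So the integrand in (8) equals $a_w|\langle g^{-1}\xi_u,\eta_n\rangle|^2$. By Schur orthogonality its integral is $a_w/(n+1)$. Hence $a_w=(\rho,u\alpha)\,a_u$. Since $\Phi(w^{-1})=\Phi(u^{-1})\sqcup\{u\alpha\}$, the induction is complete. ∎

## 5. Integration over Schubert varieties

**Proposition 5.1.** *Let $\omega\in\mathcal A^k$, closed or not, and let $u\in W$ have length $k$. Then*
$$\int_{X_u}\omega=\frac1{p(u)}\sum_{\mathbf b}R^+_u(\mathbf b)\,H_\omega(e_{\beta_l}\cdots e_{\beta_1}\xi_u). \tag{9}$$

*Proof.* Put $H=H_\omega$, and let $J_u(H)$ denote the sum in (9). Define $\hat H\in\mathcal A^k$ by descending induction on weights:
$$\hat H(\xi)=r(\mu)\Big(H(\xi)+\sum_{\beta>0}\hat H(e_\beta\xi)\Big)\qquad(\xi\text{ of weight }\mu).$$
Then $H-\Delta\hat H$ vanishes on every weight space with $q(\mu)>0$. Its value on $\xi_x$ is $H(\xi_x)+\sum_\beta\hat H(e_\beta\xi_x)$. Expanding the recursion shows that this value is $J_x(H)$. By (K1),
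$$H-\Delta\hat H=\sum_{\ell(x)=k}J_x(H)\,|\langle\,\cdot\,,\xi_x\rangle|^2 .$$

By Lemma 3.1, $\Delta\hat H$ integrates to zero over $X_u$. So there are constants $m_{ux}$, independent of $\omega$, such that
$$\int_{X_u}\omega=\sum_{\ell(x)=k}m_{ux}\,J_x(H). \tag{10}$$

To find them, take $\omega=\Omega_w$ with $\ell(w)=k$. For $\xi=\xi_x$ the left side of (6) is zero, and the terms on the right are nonnegative. Hence $H_w(e_\beta\xi_x)=0$ for all $\beta>0$. Applying (6) repeatedly gives $H_w(e_{\beta_l}\cdots e_{\beta_1}\xi_x)=0$ for all $l\ge1$.

Thus $J_x(H_w)=H_w(\xi_x)=\delta_{xw}\,p(w)$. Equation (10) becomes $\delta_{uw}=m_{uw}\,p(w)$, which proves (9). ∎

**Proof of Theorem 1.** If $\ell(v)\ne\ell(w)$, both sides of (1) vanish, so assume the lengths are equal. The pullback $H^*(G/P)\to H^*(G/B)$ sends $\sigma_w$ to $\sigma_w$, and likewise for $\tilde G$. We may therefore assume $P=B$ and $\tilde P=\tilde B$.

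The form $\phi^*\Omega_w$ is $\tilde K$-invariant, and its Hermitian form is $\xi\mapsto H_w(\iota\xi)$. Proposition 5.1, applied to $\tilde G$, gives
$$d_w^v=\int_{\tilde X_v}\phi^*\Omega_w=\frac1{\tilde p(v)}\sum_{\mathbf b}\tilde R^+_v(\mathbf b)\,H_w\big(\iota(\tilde e_{\beta_l}\cdots\tilde e_{\beta_1}\tilde\xi_v)\big). \tag{11}$$
Substituting (7) yields (1). ∎

## 6. Proof of Theorem 2

For $w\in W^P$, (K2) shows that $\xi_w^\vee$ is killed by the negative root vectors of $L$. Hence $D_w$ is $P$-stable. All choices of $T\subset B\subset P$ are conjugate under $P$, so $D_w$ and $\deg_Fw$ do not depend on these choices.

Let $\iota^\vee:E^*\to\tilde E^*$ be the transpose of $\iota$. The key point is the following inclusion, which is a module-theoretic form of the necessary condition in [Pu]:
$$d_w^v\ne0\quad\Longrightarrow\quad\tilde D_v\subset\iota^\vee(D_w). \tag{12}$$

To prove it, note that $\iota^\vee(D_w)$ is a $\tilde B$-module. It therefore contains every linear form
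$$\xi_w^\vee\circ e_{\alpha_1}\cdots e_{\alpha_m}\circ\iota\circ\tilde e_{\beta_l}\cdots\tilde e_{\beta_1}.$$
If $d_w^v\ne0$, then by (1) one of these forms is nonzero on $\tilde\xi_v$. By (K1), its component of weight $\tilde\chi_v$ is a nonzero multiple of $\tilde\xi_v^\vee$. So $\tilde\xi_v^\vee\in\iota^\vee(D_w)$, and (12) follows.

(a) Apply (12) to the diagonal embedding, where $\iota^\vee$ is the wedge product. If $\sigma_w$ occurs in $\sigma_u\sigma_x$, then $D_w\subset D_u\wedge D_x$. Hence
$$\deg_Fw\ge\deg_Fu+\deg_Fx .$$
So the subgroups spanned by $\{\sigma_w:\deg_Fw\ge a\}$ form a ring filtration of $H^*(G/P,\mathbb Z)$. The product of the associated graded ring is $\odot_F$.

(b) If $\phi$ is filtered, so is the induced map of exterior algebras. Then (12) gives the inequality. Thus $\phi^*$ is a homomorphism of filtered rings, and $\phi^\odot$ is its associated graded map. Passing to associated graded maps respects products and composition.

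(c) If $\langle\iota\tilde f_\beta,f_\alpha\rangle\ne0$, then $\alpha$ restricts to $\beta$ on $\tilde T$. Hence $\alpha(\iota\tilde\lambda)=\beta(\tilde\lambda)$.

(d) Every weight of $D_w$ is $\chi_w$ plus a sum of positive roots. Since $\lambda$ is dominant, $\deg_{F_\lambda}w=\chi_w(\lambda)$. By [RR, Lemma 3.1], the product keeping exactly the terms with $\chi_w(\lambda)=\chi_u(\lambda)+\chi_x(\lambda)$ is $\odot_0$.

By definition, $\phi$ is filtered exactly when the inequality in (2) holds for all positive $\beta$ with $\langle\iota\tilde f_\beta,f_\alpha\rangle\neq0$. The simple root vectors generate $\tilde{\mathfrak n}^-$, and $\iota$ preserves brackets. So it suffices to check simple $\beta$.

Finally, if $\beta(\tilde\lambda)=0$, then $\iota\tilde f_\beta\in\mathfrak p\cap\mathfrak n^-$, and (2) holds for $\beta$. The remaining inequalities hold after replacing $\tilde\lambda$ by a large multiple. ∎

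## 7. Proof of Theorem 3

Grade $E$ by *depth*, giving $f_\alpha$ the depth $\alpha(\lambda)$. Grade $\tilde E$ in the same way using $\tilde\lambda$. None of the maps $e_\alpha$, $\tilde e_\beta$, $\iota$ increases depth. On $\Lambda\tilde{\mathfrak u}^-$, the depth-preserving part of $\iota$ is $\iota_0$.

The module $M_w$ has depth $s=\chi_w(\lambda)$. If $\tilde\chi_v(\tilde\lambda)\ne s$ or $\ell(v)\neq\ell(w)$, both sides of (3) vanish. So assume that both equalities hold. Then $c_w^v=d_w^v$.

By (7), $H_w$ vanishes in depths less than $s$. If $\beta(\tilde\lambda)>0$, then $\tilde e_\beta\tilde\xi_v$ has depth less than $s$. If $\beta>0$ and $\beta(\tilde\lambda)=0$, then $v\beta>0$, so $\tilde e_\beta\tilde\xi_v=0$ by (K2). Hence only the empty sequence contributes to (11), and
$$c_w^v=H_w(\iota_0\tilde\xi_v)/\tilde p(v).$$

Let $V$ be the depth $s$ part of $\Lambda^{\ell(w)}\mathfrak u^-$. It splits as a sum of $L$-modules $V=M_w\oplus M_w^\perp$. For $\xi\in V$, only sequences of roots of $L$ contribute to (7). Their root vectors preserve $M_w^\perp$, so $H_w$ vanishes on $M_w^\perp$. Since $H_w$ is semidefinite,
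$$H_w(\xi)=H_w(\mathrm{pr}_w\xi)\qquad(\xi\in V).$$

The variety $X^w$ is the preimage of a subvariety of $G/P$. So $\Omega_w$ is the pullback of a $K$-invariant form on $G/P$, and $H_w|_V$ is invariant under $K\cap L$.

By (K2), $\xi_w$ is a highest weight vector for $L$, so $M_w$ is irreducible. Schur's lemma and $H_w(\xi_w)=p(w)$ give $H_w=p(w)\|\cdot\|^2$ on $M_w$. This proves (3).

Now let $\lambda=\iota\tilde\lambda$ and $P=B$. Then $M_w=\mathbb C\xi_w$, and
$$\langle\iota\tilde\xi_v,\xi_w\rangle=\pm\det\big(\langle\iota\tilde f_\beta,f_\alpha\rangle\big)_{\alpha\in\Phi(w),\ \beta\in\tilde\Phi(v)} .$$
An entry vanishes unless $\beta=\bar\alpha$. So the determinant is zero unless restriction is a bijection, and in that case it is a single product up to sign. This proves (4). ∎

## 8. Bounded defect, and examples

Let $G$ be semisimple of rank $n$, and let $u,x,w\in W$ satisfy $\ell(w)=\ell(u)+\ell(x)$. By (1), $\sigma_w$ can occur in $\sigma_u\sigma_x$ only if
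$$\delta=\chi_w-\chi_u-\chi_x$$
is a sum of simple roots. Call the number $h$ of summands the *defect*. The coefficients of defect zero are the Belkale–Kumar coefficients of $G/B$.

**Corollary 4.** *A cup product coefficient of defect $h$ is a sum of at most $6^hh!$ terms of (1). It can be computed with $2^{O(h)}\,h!\,n^{O(1)}$ arithmetic operations on rational numbers, with absolute implied constants.*

*Proof.* Apply (1) to $G\to G\times G$. A contributing pair $(\mathbf a,\mathbf b)$ is determined by a sequence of positive roots of $G$ with sum $\delta$, each marked by one of the three copies of $G$. Every such sequence arises by ordering the $h$ simple summands and cutting the list into blocks. This gives at most $h!\,2^h\,3^h$ pairs.

Fix a pair with $j\le h$ roots in total, and work over $A=\mathbb Q[t_1,\dots,t_j]/(t_1^2,\dots,t_j^2)$. Use Chevalley bases in place of unit vectors. This changes each term of (1) by a known rational factor, once the squared root lengths are chosen rational.

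Replace the $i$-th raising operator $e$ by $1+t_ie$. Compose these operators with $\iota$, in the order given in (1), as linear maps on the tangent spaces. The exterior powers of $1+t_ie$ equal $1+t_ie$, with $e$ acting as a derivation. So the matrix coefficient in (1) is the coefficient of $t_1\cdots t_j$ in one $\ell(w)\times\ell(w)$ minor of the composite.

The matrices have size $O(n^2)$, and $\dim A\le2^h$. A determinant over a commutative ring can be computed with polynomially many ring operations [Be]. The bound follows. ∎

Pak and Slonim [PaS, Theorem 1.4] give a polynomial-time algorithm in type A when a different parameter, the total range, is bounded.

In the examples below, all roots have squared length $2$.

**A coefficient discarded by $\odot_0$.** For $\mathrm{SL}_3$, consider the coefficient of $\sigma_{s_2s_1}$ in $\sigma_{s_1}\sigma_{s_2}$. Here $\delta=\alpha_1$, and the prefactor in (1) is $1/2$. There are two nonzero terms: $e_{\alpha_1}$ is applied either before the diagonal map, or after it in the second factor. Each has weight $1$ and matrix coefficient of modulus $1$. The coefficient is $\frac12(1+1)=1$.

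**The principal $\mathrm{SL}_2\to\mathrm{SL}_{n+1}$.** Here $\iota\tilde f=\sum_j\sqrt{j(n+1-j)}\,f_{\alpha_j}$. Formula (4) gives $\phi^\odot\sigma_{s_j}=j(n+1-j)\,[\mathrm{pt}]$.

**The adjoint embedding $\mathrm{PSL}_3\subset\mathrm{SO}_8$.** Let $\beta_1,\beta_2$ be the simple roots of $\mathrm{PSL}_3$, and take $\beta_1(\tilde\lambda)>\beta_2(\tilde\lambda)>0$. The standard weights $\epsilon_1,\dots,\epsilon_4$ restrict to $\beta_1+\beta_2,\ \beta_1,\ \beta_2,\ 0$, so $P=B$. A unit vector of weight $\epsilon_4$ is $y=\mathrm{diag}(1,\zeta,\zeta^2)/\sqrt3$, where $\zeta=e^{2\pi i/3}$.

Take $w=s_1s_2s_3$, so that $\Phi(w)=\{\epsilon_j-\epsilon_4:j\le3\}$, and let $v$ be the longest element of $\tilde W$. Then $p(w)=6$ and $\tilde p(v)=2$. Each factor in the product (4) is $|\beta(y)|^2=1$, for a positive root $\beta$ of $\mathrm{PSL}_3$. Hence $c_w^v=3$.

The last two examples show that the multiplicity-one theorem of [FR] does not extend to general pairs of groups. Formula (4) gives the multiplicities for every pair.

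## References

- **[BK]** P. Belkale and S. Kumar, *Eigenvalue problem and a new product in cohomology of flag varieties*, Invent. Math. 166 (2006), 185–228.
- **[Be]** S. J. Berkowitz, *On computing the determinant in small parallel time using a small number of processors*, Inform. Process. Lett. 18 (1984), 147–150.
- **[BGG]** I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, *Schubert cells and cohomology of the spaces G/P*, Russian Math. Surveys 28 (1973), no. 3, 1–26.
- **[EG]** S. Evens and W. Graham, *The Belkale–Kumar cup product and relative Lie algebra cohomology*, Int. Math. Res. Not. (2013), 1901–1933.
- **[FR]** L. Francone and N. Ressayre, *Intersection multiplicity one for the Belkale–Kumar product in G/B*, arXiv:2312.02574.
- **[KP]** A. Knutson and K. Purbhoo, *Product and puzzle formulae for $GL_n$ Belkale–Kumar coefficients*, Electron. J. Combin. 18 (2011), P76.
- **[Koc]** P. O. Koch, *On the product of Schubert classes*, J. Differential Geom. 8 (1973), 349–358.
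- **[Ko1]** B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961), 329–387.
- **[Ko2]** B. Kostant, *Lie algebra cohomology and generalized Schubert cells*, Ann. of Math. 77 (1963), 72–144.
- **[KK]** B. Kostant and S. Kumar, *The nil Hecke ring and cohomology of G/P for a Kac–Moody group G*, Adv. Math. 62 (1986), 187–237.
- **[Lu]** J.-H. Lu, *Coordinates on Schubert cells, Kostant's harmonic forms, and the Bruhat–Poisson structure on G/B*, arXiv:dg-ga/9610009.
- **[PaS]** I. Pak and Z. Slonim, *Stretched Schubert coefficients are eventually quasi-polynomial*, arXiv:2604.27107.
- **[PeS]** O. Pechenik and D. Searles, *Deformed cohomology of flag varieties*, arXiv:1410.8070.
- **[Pu]** K. Purbhoo, *Vanishing and non-vanishing criteria in Schubert calculus*, Int. Math. Res. Not. (2006); arXiv:math/0304070.
- **[Re]** N. Ressayre, *Distributions on homogeneous spaces and applications*, arXiv:1709.09406.
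- **[RR]** N. Ressayre and E. Richmond, *Branching Schubert calculus and the Belkale–Kumar product on cohomology*, Proc. Amer. Math. Soc. 139 (2011), 835–848; arXiv:0909.0865.
- **[Ri]** E. Richmond, *A multiplicative formula for structure constants in the cohomology of flag varieties*, Michigan Math. J. 61 (2012), 3–17.
- **[Ts]** V. V. Tsanov, *Embeddings of semisimple complex Lie groups and cohomological components of modules*, arXiv:1005.4225.
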